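\documentclass[reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand\oo[1]{\mathbin{\circ_{#1}}}
\newcommand\cA{\overline{\mathcal A}}
\newcommand\bU{\mathbf U}
\newcommand\bN{\mathbf N}
\newcommand\fn{\mathfrak n}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A radical splitting criterion]
{A Criterion for Radical Splitting in Conformal Algebras}
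\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition for the radical of an associative
conformal algebra with a finite faithful representation to split, and we determine
exactly which collections of irreducible factors of the representation force
splitting. For every semisimple algebra of this class and every conformal bimodule,
we compute the second Hochschild cohomology group and prove that all higher groups
vanish.
\end{abstract}

\maketitle

\section{Introduction}

By the Wedderburn principal theorem, the radical of a finite-dimensional associative
algebra over an algebraically closed field is complemented by a subalgebra. In
homological terms, the reason is that a semisimple algebra has no Hochschild
cohomology in positive degrees. This paper gives the exact form which the splitting
theorem, and the vanishing theorem in degrees $n\ge2$, take for algebras of conformal
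endomorphisms.

Conformal algebras \cite{K} are modules over $H=\Bbbk[D]$ with a product depending
polynomially on a parameter. The part of a matrix algebra is played by $\Cend V$,
where $V$ is a finitely generated $H$-module, and its subalgebras are the algebras
with a finite faithful representation. Their study was begun in \cite{BKL}.
Kolesnikov \cite{Ko1,Ko2} proved that every $C\subseteq\Cend V$ has a largest
nilpotent ideal $R=\Rad(C)$, and that $S=C/R$ is a direct sum of current algebras
$\Cur_m$ and of algebras $\Cend_{n_i,Q_i}$, where the $Q_i$ are nondegenerate
polynomial matrices. We say that $C$ \emph{splits} if the projection $C\to S$ has a
section which is a homomorphism of conformal algebras.

Zelmanov \cite{Z} showed that finite associative conformal algebras split. The main
theorem of \cite{Ko2} says that $C\subseteq\Cend V$ splits if $S$ is unital, i.e., if
all $\det Q_i$ are constant; the same paper contains a non-split algebra with
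$S=\Cend_{1,x^2}$. Dolguntseva \cite{D} proved that $H^2(S,M)=0$ for $S=\Cur_n$ or
$\Cend_n$ and all bimodules $M$, and Kozlov \cite{Kz} did so for $\Cend_{1,x}$. The
strongest splitting result known to us is due to Kolesnikov and Kozlov \cite{KK}, who
found all $S$ such that $H^2(S,M)=0$ for every $M$. Their answer amounts to
$\sum_i\deg\det Q_i\le1$. Higher cohomology was found by Alhussein and Kolesnikov for
$\Cend_n$ \cite{AK2}, and for $\Cend_{1,x}$ with coefficients in finite modules
\cite{AK1}.

For any other $S$, these results do not tell which algebras $C$ with $C/R=S$ split. We
answer this question with no restriction on $S$. The standard generators of $S$ always
lift to a pair of modules with a pairing, both constructed from $C$. We prove that $C$
splits if and only if the lifts can be chosen so that their Gram matrix is
$\bigoplus_iQ_i$, up to a nilpotent shift of the variable (Theorem~\ref{thm-crit}).
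This is a finite system of polynomial equations over $\Bbbk$, and an arbitrary
polynomial system can be encoded in this way (Section~\ref{sec-univ}).

The criterion has a consequence which is easy to apply. An irreducible factor of $V$ on
which $\Cend_{n_i,Q_i}$ acts nontrivially determines a polynomial $\det Q_i(t-\alpha)$,
$\alpha\in\Bbbk$. \emph{If any two such factors either have coprime polynomials, or
are isomorphic and have a polynomial of degree one, then $C$ splits. Every collection
of factors violating this condition occurs for a non-split algebra}
(Theorem~\ref{thm-sharp}). For subalgebras of $\Cend V$, this contains the splitting
theorems of both \cite{Ko2} and \cite{KK}. On the homological side, we show that
$H^n(S,M)=0$ for all $S$, all $M$, and all $n\ge3$, and we give a formula for
$H^2(S,M)$ (Theorem~\ref{thm-coh}).

As in \cite{BKV,AK1,AK2}, cohomology is computed through the ordinary algebra of
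coefficients. The projectivity argument in Lemma~\ref{lem-proj} comes from the theory
of idealizers \cite{R}. The use of the finite topology and of the Peirce decomposition
follows \cite{Ko1,Ko2,Z}, and the pair of modules mentioned above is a conformal
version of a Morita context.

The field $\Bbbk$ is always algebraically closed and of characteristic zero. All
algebras are associative, and $W=\Bbbk\langle p,q\mid qp-pq=1\rangle$ is the Weyl
algebra.

\section{Preliminaries on conformal algebras and their modules}

\subsection{Conformal endomorphisms}

We write the product of a conformal algebra as
$a\oo\lambda b=\sum_n(a\oo nb)\lambda^n/n!$, and the action on a module as
$a_\lambda=\sum_na(n)\lambda^n/n!$. As usual,
$\{a\oo\lambda b\}=a\oo{-D-\lambda}b$.

Let $V$ be a finitely generated $H$-module, possibly with torsion, and let $T$ be the
operator by which $D$ acts on $V$. The algebra $\Cend V$ consists of the linear maps
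$a_\lambda\colon V\to V[\lambda]$ such that $a_\lambda T=(T+\lambda)a_\lambda$, with
\[
(Da)_\lambda=-\lambda a_\lambda,\qquad (a\oo\lambda b)_{\lambda+\mu}=a_\lambda b_\mu .
\]
For a vector space $E$, we regard $E[t]$ as an $H$-module on which $D$ acts as $t$. Put
\begin{equation}\label{eq-hat}
\hat a(v)=\sum_{n\ge0}\frac{(t-T)^n}{n!}\,a(n)v\in V[t].
\end{equation}
Then $a\mapsto\hat a$ is a bijection $\Cend V\to\Hom_H(V,V[t])$: if
$\hat a(v)=\sum_mv_mt^m$, then $a_\lambda v=\sum_m(T+\lambda)^mv_m$. The last formula
gives
\begin{equation}\label{eq-hat2}
\widehat{Da}=(T-t)\hat a,\qquad \widehat{a\oo nb}=a(n)\hat b,
\end{equation}
where operators on $V$ are applied to $V[t]$ coefficientwise.

Let $Q\in M_n(\Bbbk[x])$, $\det Q\ne0$. We realize $\Cend_{n,Q}$ as the space
$M_n(\Bbbk[x,y])$ with $D=x-y$ and
\[
(a\oo\lambda b)(x,y)=a(x,x+\lambda)\,Q(x+\lambda)\,b(x+\lambda,y).
\]
The map $a\mapsto aQ(y)$ identifies it with the left ideal of $\Cend_n$ used in
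\cite{Ko1,Ko2}. The subalgebra $M_m(\Bbbk[D])$ of $\Cend_m$ is $\Cur_m$.

\begin{theorem}[\cite{Ko1,Ko2}]\label{thm-known}
A conformal subalgebra $C$ of $\Cend V$ has a largest nilpotent ideal $R$, and $C/R$
is isomorphic to an algebra
\begin{equation}\label{eq-S}
S=S'\oplus S'',\qquad S'=\bigoplus_{i=1}^rS_i,\quad S_i=\Cend_{n_i,Q_i},\qquad
S''=\bigoplus_{j=1}^{r'}\Cur_{m_j}.
\end{equation}
If $S$ is unital, in particular if $S'=0$, then $C$ splits.
\end{theorem}

From now on $S$ has the form \eqref{eq-S}, and $d_i=\deg\det Q_i$.

\subsection{Modules over a semisimple algebra}

Consider the ordinary algebra
\[
\Lambda=\bigoplus_iM_{n_i}(W)\oplus\bigoplus_jM_{m_j}(\Bbbk[q])
\]
with identity $I$. Let $Q\in\Lambda$ have the components $Q_i(p)$ in the first group
of summands and identity matrices in the second. Let $A$ be the space $\Lambda$ with
the product $a*b=aQb$. This is the algebra of coefficients $a(n)$, $a\in S$, $n\ge0$:
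the $n$th coefficient of a matrix $f(x)$ is $f(p)q^n$. Put
$\partial=-\partial/\partial q$; on $M_{n_i}(W)$ this derivation is $[p,\cdot\,]$.

A conformal left $S$-module $Y$ is a left $A$-module such that
$D(a\cdot m)=\partial a\cdot m+a\cdot Dm$, and such that $f(p)q^n\cdot m=0$ for large
$n$ when $f$ and $m$ are fixed. The same holds on the right, with
$m\cdot a(n)=\{m\oo na\}$, and a conformal bimodule is an $A$-bimodule. \emph{A dot
always denotes the action of $A$; actions of $\Lambda$ are written without a dot.}

Since $M_n(W)$ is simple, we may fix $u_s,v_s\in\Lambda$ with
\begin{equation}\label{eq-one}
\sum_su_sQv_s=I .
\end{equation}
Recall the simplest case of Kashiwara's theorem: a unital $M_n(W)$-module on which $q$
is locally nilpotent has the form $\Bbbk[x]^n\otimes U$, where $p=x$ and $q=d/dx$.
Write $L_i=\Bbbk[x]^{n_i}$, with the standard basis $e_1,\dots,e_{n_i}$.

\begin{lemma}\label{lem-mod}
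Let $Y$ be a conformal left $S$-module. The rule $w(a\cdot m)=(wa)\cdot m$ makes
$A\cdot Y$ a unital $\Lambda$-module on which $q$ is locally nilpotent, and
\[
a\cdot m=a(I\cdot m),\qquad I\cdot\xi=Q\xi\qquad(m\in Y,\ \xi\in A\cdot Y).
\]
The component of $A\cdot Y$ belonging to $S_i$ has the form $L_i\otimes U_i$, and $D$
acts on it as $x+Z_i$ with $Z_i\in\End U_i$.
\end{lemma}

\begin{proof}
The space $A\otimes_AY$ is a unital left $\Lambda$-module. By \eqref{eq-one},
\[
q^na\otimes m=\sum_su_s\otimes(v_sq^na)\cdot m .
\]
Here $v_sq^na$ is a linear combination of elements $f(p)q^l$, where $f$ runs over a
finite set independent of $n$ and $l\ge n-\mathrm{const}$. So $q$ is locally nilpotent
on $A\otimes_AY$, and by Kashiwara's theorem $Q$ is injective on this module. If
$\mu\colon A\otimes_AY\to A\cdot Y$ is the action map, then
$Q\kappa=I\otimes\mu(\kappa)$ for all $\kappa$. Hence $\mu$ is bijective. This gives
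the $\Lambda$-module structure and the two formulas. On the component of $S_i$, the
operator $D-p$ commutes with $M_{n_i}(W)$, so it is induced by an operator on $U_i$.
\end{proof}

Taking $U_i=\Bbbk$ and $Z_i=\alpha$, we get the irreducible module $L_i(\alpha)$. It is
the space $L_i$ with
\[
D=x+\alpha,\qquad a_\lambda v=a(x,x+\lambda)Q_i(x+\lambda)v(x+\lambda)\quad(a\in S_i),
\]
the other summands of $S$ acting as zero. We call $\det Q_i(t-\alpha)$ its
\emph{defect polynomial}.

Lemma~\ref{lem-mod} has a right-hand version with the same proof. Thus, for a
conformal bimodule $M$, the space $X=A\cdot M\cdot A$ is a unital $\Lambda$-bimodule.
Its component belonging to the pair $S_i,S_j$ is
\begin{equation}\label{eq-X}
X_{ij}=M_{n_i\times n_j}(U_{ij}[x,y]),\qquad D=x-y+Z_{ij},\quad Z_{ij}\in\End U_{ij}.
\end{equation}
Here $p,q$ act as $x,\partial_x$ from the left and as $y,-\partial_y$ from the right.
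Denote by $M_{ij}(\beta)$ the bimodule $M=X=X_{ij}$ with $U_{ij}=\Bbbk$ and
$Z_{ij}=\beta$. For $a\in S_i$ and $b\in S_j$, it satisfies
\begin{equation}\label{eq-Mij}
\begin{aligned}
a\oo\lambda m&=a(x,x+\lambda)Q_i(x+\lambda)m(x+\lambda,y),\\
m\oo\lambda b&=m(x,x+\lambda+\beta)Q_j(x+\lambda+\beta)b(x+\lambda+\beta,y).
\end{aligned}
\end{equation}

\section{Hochschild cohomology of semisimple algebras}

\subsection{Continuous cochains}

Fix a conformal $S$-bimodule $M$. We recall the definitions from \cite{BKV}; see also
\cite[Section~2]{KK}. A basic $n$-cochain is a linear map
$\phi\colon S^{\otimes n}\to M[\lambda_1,\dots,\lambda_n]$ which turns $D$ in the $i$th
argument into $-\lambda_i$. Its coefficients form a linear map $A^{\otimes n}\to M$,
and the differential is the Hochschild differential of $A$. Let $\widetilde H^n$ be the
cohomology of the basic complex. Multiplication by $D+\sum\lambda_i$ is an
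endomorphism of this complex, injective for $n\ge1$. In terms of $A$, it is
\[
(\partial\phi)(a_1,\dots,a_n)=D\phi(a_1,\dots,a_n)
 -\sum_i\phi(a_1,\dots,\partial a_i,\dots,a_n).
\]
The groups $H^n(S,M)$ are the cohomology groups of its cokernel. So for $n\ge2$ there
is an exact sequence
\begin{equation}\label{eq-les}
\widetilde H^n\xrightarrow{\ \partial\ }\widetilde H^n\to H^n(S,M)\to\widetilde H^{n+1}.
\end{equation}
A $2$-cocycle $\phi$ defines an extension $S\oplus M$ with $M\oo\lambda M=0$, in which
the product of $a,b\in S$ has the $M$-component $\phi_{\lambda,-D-\lambda}(a,b)$. This
extension splits if and only if the class of $\phi$ in $H^2(S,M)$ is zero.

We have to keep track of the condition that cochains are polynomial in the
$\lambda_i$. Consider bigraded spaces $E=\bigoplus_{l,m\ge0}E_{l,m}$ with
finite-dimensional components. Call a linear map $f\colon E\to E'$ \emph{continuous}
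if for every $l$ there is $l'$ such that, for every $m'$,
\[
f(E_{l,m})\subseteq\bigoplus_{i\le l',\ j\ge m'}E'_{i,j}\quad\text{for all large }m .
\]
Call $f\colon E\to M$ continuous if, for every $l$, we have $f(E_{l,m})=0$ for all
large $m$. Compositions of continuous maps are continuous, and so are tensor products
of continuous maps of bigraded spaces. Give a matrix unit times $p^lq^m$ the bidegree
$(l,m)$. Then the products of $\Lambda$ and of the unital hull $B=\Bbbk\oplus A$ are
continuous, and the basic cochains are precisely the continuous maps
$A^{\otimes n}\to M$.

In this section all bimodules other than $M$ and its subspaces are bigraded spaces with
continuous actions, and all maps are continuous. An exact sequence is
\emph{admissible} if it has a continuous linear contracting homotopy. A $B$-bimodule
is \emph{projective} if it is a direct summand of some $B\otimes E\otimes B$. A
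continuous map $E\to M$ extends to a continuous bimodule map
$B\otimes E\otimes B\to M$, by locality of the two actions. The comparison theorem and
the long exact sequence of relative homological algebra \cite{H} therefore hold with
their usual proofs, which use only sums, compositions and tensor products of the given
maps. We write $\Ext^n(\,\cdot\,,M)$ for the groups computed from admissible
projective resolutions. The normalized bar resolution
$B\otimes A^{\otimes n}\otimes B$ shows that $\widetilde H^n=\Ext^n(B,M)$.

\begin{lemma}\label{lem-proj}
The bimodules $A\otimes B$, $B\otimes A$ and $A\otimes E\otimes A$ are projective.
Their homomorphisms to $M$ are, respectively, the maps
\[
a\otimes b\mapsto(a\eta)\cdot b,\qquad a\otimes b\mapsto a\cdot(\eta'b),\qquad
a\otimes e\otimes b\mapsto a\phi(e)b,
\]
where $\eta\in A\cdot M$, $\eta'\in M\cdot A$, and $\phi\colon E\to X$ is continuous.
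\end{lemma}

\begin{proof}
By \eqref{eq-one}, the maps $a\mapsto(au_s)_s$ and $(b_s)_s\mapsto\sum_sb_s*v_s$
present $A$ as a direct summand of a free left $B$-module of finite rank. A left
$B$-linear map $f\colon A\to M$ satisfies $f(a)=\sum_s(au_s)\cdot f(v_s)=a\eta$, where
$\eta=f(I)\in A\cdot M$. Conversely, $a\mapsto a\eta$ is $B$-linear, and it is
continuous by Lemma~\ref{lem-mod}. It remains to apply the same argument on the right.
\end{proof}

\subsection{The groups $H^n(S,M)$ for $n\ge2$}

Put
\[
\mathcal B_i=\frac{Q_i(x)-Q_i(y)}{x-y},\qquad
X_0=\sum_{i=1}^rU_{ii}\mathcal B_i\subseteq X .
\]

\begin{lemma}\label{lem-extA}
We have $\Ext^n(A,M)=0$ for $n\ge2$. The group $\Ext^1(A,M)$ consists of the continuous
derivations $\theta\colon\Lambda\to X$ modulo inner ones. The set of all values
$\theta(Q)$ coincides with $X_0$ modulo $QX+XQ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-proj}, the bar resolution
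$\Lambda\otimes\Lambda^{\otimes n}\otimes\Lambda$ of the unital algebra $\Lambda$ is an
admissible projective resolution of the $B$-bimodule $A$. This gives the description
of $\Ext^1$. An inner derivation sends $Q$ into $QX+XQ$. The summands of $\Lambda$ may
now be treated separately.

Let $\Theta=W\otimes_{\Bbbk[q]}W$. Consider the sequences of $W$-bimodules
\[
0\to W\otimes W\to W\otimes W\to\Theta\to0,\qquad 0\to\Theta\to\Theta\to W\to0,
\]
whose first maps send $1\otimes1$ to $q\otimes1-1\otimes q$ and to
$p\otimes1-1\otimes p$, respectively. (The latter element of $\Theta$ commutes with
$q$.) Both sequences are exact and admissible. Indeed, the passage between the bases
$p^lq^m$ and $q^mp^l$ of $W$ is continuous in both directions, and in the basis
$p^aq^b\otimes q^{b'}p^c$ the first map is multiplication by $q_1-q_2$. The basis
$p^aq^b\otimes p^c$ identifies $\Theta$ with $\Bbbk[p_1,q,p_2]$, and the second map
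becomes $p_1+\partial/\partial q-p_2$. Division with remainder with respect to $p_2$
gives a continuous contraction.

Pass to $n_i\times n_i$ matrices, and let $e$ be the matrix unit $E_{11}$ of this
summand. Then $M_{n_i}(W\otimes W)=\Lambda e\otimes e\Lambda$ is projective, and its
homomorphisms to $M$ form the space $eXe=U_{ii}[x,y]$. The first sequence induces on
this space the surjective operator $\partial_x+\partial_y$. So
$\Ext^n(M_{n_i}(\Theta),M)$ is $U_{ii}[x-y]$ for $n=0$ and is zero for $n>0$. The
second sequence induces multiplication by $x-y$. Hence $\Ext^n(M_{n_i}(W),M)$ is zero
for $n\ge2$ and is $U_{ii}$ for $n=1$. Up to sign, $u\in U_{ii}$ corresponds to the
derivation which kills $M_{n_i}(\Bbbk[q])$ and sends $p$ to $u$ times the identity
matrix. Its value on $Q_i(p)$ is $u\mathcal B_i$.

A summand $M_m(\Bbbk[q])$ has a projective resolution of length one, given by
multiplication by $q_1-q_2$ on $M_m(\Bbbk[q_1,q_2])$. The corresponding component of
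$Q$ is the identity, so it is killed by the derivations of this summand.
\end{proof}

\begin{theorem}\label{thm-coh}
Let $S$ be a semisimple conformal algebra with a finite faithful representation, let
$M$ be any conformal $S$-bimodule, and let $X=A\cdot M\cdot A$. Then $H^n(S,M)=0$ for
all $n\ge3$, and
\[
H^2(S,M)\simeq X\big/\big(DX+A\cdot M\cdot I+I\cdot M\cdot A+X_0\big).
\]
An element $\xi\in X$ corresponds to the basic cocycle $(a,b)\mapsto a\xi b$,
$a,b\in A$.
\end{theorem}

\begin{proof}
The bimodule $\Bbbk=B/A$ has the admissible projective resolution
\begin{equation}\label{eq-res}
0\to A\otimes A\to(A\otimes B)\oplus(B\otimes A)\to B\otimes B\to\Bbbk\to0 .
\end{equation}
Its first map is $w\mapsto(w,-w)$, and the second is the sum of the inclusions. By
Lemma~\ref{lem-proj}, $\Ext^n(\Bbbk,M)=0$ for $n\ge3$, and
\[
\Ext^2(\Bbbk,M)=X/X_1,\qquad X_1=A\cdot M\cdot I+I\cdot M\cdot A\supseteq XQ+QX .
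\]
Apply the long exact sequence to $0\to A\to B\to\Bbbk\to0$. Lemma~\ref{lem-extA} gives
$\widetilde H^n=0$ for $n\ge3$ and an exact sequence
\[
\Ext^1(A,M)\to X/X_1\to\widetilde H^2\to0 .
\]

Let us identify the two maps. The composition
$(A\otimes B)\oplus(B\otimes A)\to B\otimes B\to B$ takes values in $A$. It lifts to
the term $\Lambda\otimes\Lambda$ of the bar resolution of $\Lambda$ by
\[
(a\otimes b,\ a'\otimes b')\mapsto a\otimes(I*b)+(a'*I)\otimes b' .
\]
On the image of $a\otimes b\in A\otimes A$ this lift equals $a\otimes Qb-aQ\otimes b$,
which is the boundary of $-a\otimes Q\otimes b$. So the first map is
$\theta\mapsto\pm\theta(Q)$, and $\widetilde H^2=X/(X_1+X_0)$. Next, the identity in
degree zero, the maps
\[
[a]\mapsto(a\otimes1,-1\otimes a),\qquad[a|b]\mapsto a\otimes b,
\]
and zero in higher degrees form a chain map from the normalized bar resolution of $B$
to \eqref{eq-res}. So the second map sends $\xi$ to the class of $a\xi b$.

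Since $D(a\xi b)-(\partial a)\xi b-a\xi(\partial b)=a(D\xi)b$, the operator $\partial$
on $\widetilde H^2$ is induced by $D$ on $X$. Both claims now follow from
\eqref{eq-les}.
\end{proof}

Let $\mathcal O_{ij}(\beta)$ be the quotient of $M_{n_i\times n_j}(\Bbbk[x])$ by the
space of matrices
\begin{equation}\label{eq-O}
Q_i(x)\Phi_1(x)+\Phi_2(x)Q_j(x+\beta)+c\,Q_i'(x).
\end{equation}
Here $\Phi_1,\Phi_2$ are polynomial matrices, $c\in\Bbbk$, and the last term is present
only when $i=j$ and $\beta=0$.

\begin{corollary}\label{cor-O}
We have $H^2(S,M_{ij}(\beta))\simeq\mathcal O_{ij}(\beta)$. A matrix $\Phi$
corresponds to the cocycle
\begin{equation}\label{eq-cocycle}
\phi_\lambda(a,b)=a_i(x,x+\lambda)\,\Phi(x+\lambda)\,b_j(x+\lambda+\beta,y),
\end{equation}
where $a_i$ denotes the component of $a$ in $S_i$. If $f_{i1},\dots,f_{in_i}$ are the
invariant factors of $Q_i$, then
\[
\dim\mathcal O_{ij}(\beta)=\sum_{a,b}\deg\gcd\big(f_{ia}(x),f_{jb}(x+\beta)\big)-\delta,
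\]
where $\delta=1$ if $i=j$, $\beta=0$, $d_i>0$, and $\delta=0$ otherwise. In particular,
$\mathcal O_{ij}(\beta)=0$ if and only if either $\det Q_i(x)$ and $\det Q_j(x+\beta)$
are coprime, or $i=j$, $\beta=0$, $d_i=1$.
\end{corollary}

\begin{proof}
Here $X_1=QX+XQ$, and factoring out $DX$ means putting $y=x+\beta$. If $i=j$, the
matrix $\mathcal B_i$ becomes $Q_i'(x)$ for $\beta=0$. For $\beta\ne0$ it becomes
$(Q_i(x+\beta)-Q_i(x))/\beta$, which is covered by the first two terms of
\eqref{eq-O}. The basic cocycle of $\xi=\Phi(x)$ is
$a_i(x,x+\lambda)\Phi(x+\lambda)b_j(y-\mu,y)$, and the substitution $\mu=-D-\lambda$
gives \eqref{eq-cocycle}.

The Smith normal form shows that the first two terms of \eqref{eq-O} span a subspace
whose codimension is the stated sum. Let $i=j$ and $\beta=0$. On this subspace
$\tr(\adj(Q_i)\Phi)$ is divisible by $\det Q_i$, whereas for $\Phi=Q_i'$ it equals
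$(\det Q_i)'$. So $Q_i'$ lies outside the subspace when $d_i>0$. In this case the sum
is at least $d_i$, and it equals $1$ if $d_i=1$.
\end{proof}

\section{Splitting of the radical}

Let $C$ be a conformal subalgebra of $\Cend V$, let $R=\Rad(C)$, and let $S=C/R$ be as
in \eqref{eq-S}.

\subsection{Irreducible factors and current summands}

\begin{lemma}\label{lem-chain}
There is a chain of submodules $0=V_0\subset\dots\subset V_m=V$ such that $R$ kills
every factor $V_k/V_{k-1}$, and each factor either is killed by $S'$ or is isomorphic
to some $L_i(\alpha)$. The common annihilator of the factors is $R$, and every
$i=1,\dots,r$ occurs.
\end{lemma}

\begin{proof}
The factors of the chain $V\supseteq RV\supseteq R^2V\supseteq\cdots$ are finite
$S$-modules. Apply Lemma~\ref{lem-mod} to each of them. The submodule $L_i\otimes U_i$
is free over $H$ of rank $n_i\dim U_i$, so $\dim U_i<\infty$, and we may triangularize
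$Z_i$. The quotient by $\bigoplus_iL_i\otimes U_i$ is killed by $S'$. This gives the
chain. The common annihilator of its factors is a nilpotent ideal containing $R$, so
it equals $R$. In particular, each $S_i$ acts nontrivially on some factor.
\end{proof}

Fix such a chain. Let $K$ be the set of indices of the factors of the second kind, and
write
\[
V_k/V_{k-1}=L_{i(k)}(\alpha_k)\quad(k\in K),\qquad
\Delta(t)=\prod_{k\in K}\det Q_{i(k)}(t-\alpha_k).
\]
By the Schreier refinement theorem, the list of these modules does not depend on the
chain, up to order. We call it the \emph{list of factors} of $V$.

The unit of $S''$ lifts to an idempotent $e\in C$ \cite{Z,Ko2}, and $\pi=e(0)$ is an
$H$-linear projection of $V$. The algebra $C$ is stable under composition on either
side with any operator $c(0)$, $c\in C$, since $c(0)a=c\oo0a$ and $ac(0)=\{a\oo0c\}$.
Hence $\pi C\pi$ and $C^\flat=(1-\pi)C(1-\pi)$ are subalgebras of $C$ which annihilate
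each other. They map onto $S''$ and $S'$, with nilpotent kernels.

\begin{lemma}\label{lem-flat}
The algebra $C$ splits if and only if $C^\flat$ splits.
\end{lemma}

\begin{proof}
The algebra $\pi C\pi$ splits by Theorem~\ref{thm-known}, and this proves the ``if''
part. Conversely, let $\sigma\colon S\to C$ be a section, and let $\pi'$ be the zero
coefficient of the image of the unit of $S''$. Then
$\sigma(S')\subseteq(1-\pi')C(1-\pi')$. The operator $w=\pi\pi'+(1-\pi)(1-\pi')$
satisfies $w\pi'=\pi w$, and $w-1$ lies in the nilpotent algebra $\{c(0)\mid c\in R\}$.
So conjugation by $w$ is an automorphism of $C$ which is the identity modulo $R$, and
it carries $\sigma(S')$ into $C^\flat$.
\end{proof}

The list of factors of $V$ is the same for $C$ and for $C^\flat$. \emph{In the next two
subsections we replace $C$ by $C^\flat$, so that $S=S'$.}

\subsection{Lifting of the standard generators}\label{sec-lift}

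Let $\mathcal A\subseteq\End V$ be the algebra spanned by all $c(n)$, $c\in C$. Let
$\cA$ be its closure in the finite topology: it consists of the operators which agree
with an element of $\mathcal A$ on each finite-dimensional subspace. The algebra $\cA$
preserves the chain, and $[T,\cA]\subseteq\cA$. An element of $\cA$ induces the same
operator on $L_i$ in all factors with $i(k)=i$. Since $V$ is finitely generated,
\eqref{eq-hat2} shows that
\begin{equation}\label{eq-closed}
\cA\,\widehat C\subseteq\widehat C,\qquad\text{where }\widehat C=\{\hat c\mid c\in C\}.
\end{equation}

Choose distinct rational numbers $c_i\in[1,2)$ and monic multiples $\rho_i$ of
$\det Q_i$ of degrees $s_i\ge1$. Choose $h\in\mathcal A$ acting on each $L_i$ as
\[
\frac{c_i}{s_i!}\,E_{11}\,q^{s_i}\rho_i(p)\in M_{n_i}(W)Q_i(p).
\]
This operator kills $\Bbbk[x]e_a$ for $a>1$. On $\Bbbk[x]e_1$ it is triangular, with
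diagonal entries $c_i\binom{n+s_i}{n}$, $n\ge0$. So $c_i$ is a simple eigenvalue on
$L_i$, with eigenvector $e_1$, and it is not an eigenvalue on $L_j$ for $j\ne i$.

It follows that $h$ is locally finite on $V$. From now on, $U_i\subseteq V$ denotes its
generalized eigenspace for $c_i$, and $\eps_i$ denotes the spectral projection onto
$U_i$. On a finite-dimensional subspace $\eps_i$ agrees with a polynomial in $h$
without constant term, so $\eps_i\in\cA$. Put $U=\bigoplus_iU_i$ and
$\eps=\sum_i\eps_i$. The spaces $U\cap V_k$ form a complete flag in $U$, whose nonzero
factors are the lines $\Bbbk e_1\subset V_k/V_{k-1}$, $k\in K$. In particular,
$\dim U=|K|$. The word ``triangular'' will refer to this flag.

Define $\ell_i\in\Bbbk$ by the relation $\eps_i(xe_1)=\ell_ie_1$ in $L_i$, and put
\[
Z=\bigoplus_i\big(\eps_iT|_{U_i}-\ell_i\big)\in\End U,\qquad
z=t-Z\in(\End U)[t]=\End_H(U[t]).
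\]
The operator $Z$ is triangular, with diagonal entries $\alpha_k$. Finally, let
\begin{gather*}
P_0=\cA|_U\subseteq\Hom(U,V),\qquad \Gamma=\eps P_0\subseteq\End U,\qquad
\Omega=\sum_{n\ge0}z^n\Gamma,\\
P'=\eps\widehat C\subseteq\Hom_H(V,U[t]),
\end{gather*}
and let $P\subseteq\Hom_H(U[t],V)$ consist of the $H$-linear extensions of the maps in
$P_0$. Denote by $N$ the set of strictly triangular elements of $\Gamma$, and put
$\fn=\sum_nz^nN$. Let $\tau_\lambda$ be the shift $t\mapsto t+\lambda$. For $H$-linear
maps $f\colon U[t]\to V$ and $g\colon V\to U[t]$, define $f\otimes g\in\Cend V$ by
$(f\otimes g)_\lambda=f\tau_\lambda g$.

\begin{proposition}\label{prop-context}
\
\begin{itemize}
\item[\emph{(i)}] $\Gamma$ is an algebra, $\Gamma=\bigoplus_i\Bbbk\eps_i\oplus N$, and
$[Z,\Gamma]\subseteq N$.
\item[\emph{(ii)}] $\Omega$ is an algebra, and $\fn$ is the ideal of its strictly
triangular elements.
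\item[\emph{(iii)}] $P\Omega\subseteq P$, $\Omega P'\subseteq P'$, and
$P'P\subseteq\Omega$.
\item[\emph{(iv)}] $f\otimes g\in C$ for all $f\in P$, $g\in P'$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly $P_0\Gamma\subseteq P_0$, so $\Gamma$ is an algebra. The $k$th diagonal entry
of an element of $\Gamma$ depends only on $i(k)$, and this gives the decomposition in
(i). For $i\ne j$ we have $\eps_iT\eps_j=\eps_i[T,\eps_j]\eps_j\in\cA$, and for
$\varphi\in\cA$ we have $T\varphi\eps-\varphi\eps T\eps=[T,\varphi\eps]\eps\in\cA$.
Therefore
\begin{equation}\label{eq-TZ}
\eps T|_U-Z\in\Gamma,\qquad Tf-fZ\in P_0\quad(f\in P_0).
\end{equation}
Taking $f\in\Gamma\subseteq P_0$ and applying $\eps$, we get
$[Z,\Gamma]\subseteq\Gamma$. These commutators are strictly triangular, so (i) holds.
Consequently $\Omega=\sum_i\Bbbk[z]\eps_i+\fn$ is an algebra. This also proves (ii),
because every $i$ occurs among the $i(k)$.

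The inclusion $P\Omega\subseteq P$ follows from \eqref{eq-TZ}. By \eqref{eq-closed},
$\Gamma P'\subseteq P'\subseteq\widehat C$. If $g\in P'$, then
$(\eps T|_U-t)g=\eps(T-t)g\in P'$ by \eqref{eq-hat2}, and hence $zg\in P'$. To prove the
last inclusion, note that the subspace $\sum_nP_0z^n$ of $\Hom(U,V)[t]$ is stable under
left multiplication by $t-T$, since $(t-T)f=fz-(Tf-fZ)$ in $\Hom(U,V)[t]$. By
\eqref{eq-hat}, this subspace contains $\hat cf$ for all $c\in C$ and $f\in P_0$.
Applying $\eps$, we obtain $P'P\subseteq\Omega$.

If $f$ extends $\varphi|_U$, $\varphi\in\cA$, then $\widehat{f\otimes g}=\varphi g$. So
(iv) follows from \eqref{eq-closed}.
\end{proof}

\begin{definition}
A \emph{frame} is a pair of families $F_{ia}\in P\eps_i$ and $G_{ia}\in\eps_iP'$, where
$1\le i\le r$ and $1\le a\le n_i$, with the following property. For every $k\in K$ with
$i(k)=i$, the maps induced on the $k$th factors of $U[t]$ and $V$ are
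\[
F_{ia}\colon\Bbbk[t]\to L_i(\alpha_k),\ \ 1\mapsto e_a;\qquad
G_{ia}\colon L_i(\alpha_k)\to\Bbbk[t],\ \ v\mapsto(Q_iv)_a(t-\alpha_k).
\]
\end{definition}

Frames always exist. For $F_{ia}$, take the extension of $\varphi\eps_i|_U$, where
$\varphi\in\mathcal A$ sends $e_1$ to $e_a$ in $L_i$; such a $\varphi$ exists because
$M_{n_i}(W)Q_ie_1=L_i$. For $G_{ia}$, take $\eps_i\hat c$, where $c$ is any preimage of
the matrix unit $E_{1a}\in S_i$.

Put $\bU=\bigoplus_iU_i^{n_i}$. We view a frame as a row $F\colon\bU[t]\to V$ and a
column $G\colon V\to\bU[t]$, and call $GF$ its \emph{Gram matrix}. Let $\bN$ be the set
of those $H$-linear endomorphisms of $\bU[t]$ whose matrix entries lie in $\fn$. If
$\xi,\xi'\in\bN$, then $(F(1+\xi),(1+\xi')G)$ is again a frame. For
$\gamma\in N^\circ=\bigoplus_i\eps_iN\eps_i$, the operator $z-\gamma$ preserves each
$U_i[t]$, and we put
\[
Q(z-\gamma)=\bigoplus_iQ_i\big((z-\gamma)|_{U_i[t]}\big)\in(\End\bU)[t].
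\]
Both $GF$ and $Q(z-\gamma)$ induce $Q_{i(k)}(t-\alpha_k)$ on the $k$th factor of
$\bU[t]$. By Proposition~\ref{prop-context},
\begin{equation}\label{eq-approx}
GF-Q(z-\gamma)\in\bN,\qquad\det Q(z-\gamma)=\Delta(t).
\end{equation}

\subsection{General case: the criterion}

\begin{theorem}\label{thm-crit}
Let $C$ be any conformal subalgebra of $\Cend V$, and let frames be constructed from
$C^\flat$ as above. The following conditions are equivalent:
\begin{itemize}
\item[\emph{(a)}] $C$ splits;
\item[\emph{(b)}] $GF=Q(z-\gamma)$ for some frame $(F,G)$ and some $\gamma\in N^\circ$;
\item[\emph{(c)}] $GF\equiv Q(z-\gamma)$ modulo $\Delta(t)(\End\bU)[t]$ for some frame
$(F,G)$ and some $\gamma\in N^\circ$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-flat} we may assume that $C=C^\flat$. Write $\zeta=z-\gamma$.

(b)$\Rightarrow$(a). For $a=a(x,y)\in S$, put
\[
\sigma(a)_\lambda=F\,a(\zeta,\zeta+\lambda)\,\tau_\lambda\,G .
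\]
Note that $\tau_\lambda\zeta=(\zeta+\lambda)\tau_\lambda$. So $\sigma$ sends
$x^nE_{ab}y^{n'}\in S_i$ to $F_{ia}\zeta^n\otimes\zeta^{n'}G_{ib}$, which lies in $C$
by Proposition~\ref{prop-context}. The map $\sigma$ is $H$-linear, and (b) gives
\[
\sigma(a)_\lambda\sigma(b)_\mu
=F\,a(\zeta,\zeta+\lambda)Q(\zeta+\lambda)b(\zeta+\lambda,\zeta+\lambda+\mu)\,
 \tau_{\lambda+\mu}G
=\sigma(a\oo\lambda b)_{\lambda+\mu}.
\]
On the $k$th factor $\zeta$ becomes $t-\alpha_k=x$, so $\sigma(a)$ acts there as $a$.
By Lemma~\ref{lem-chain}, $\sigma$ is a section.

(a)$\Rightarrow$(b). A section $\sigma$ makes $V$ an $S$-module. By
Lemma~\ref{lem-mod},
\[
A\cdot V=\bigoplus_iL_i\otimes U_i',\qquad T=x+Z'\ \text{ on }A\cdot V .
\]
Identify $U_i'$ with $e_1\otimes U_i'\subseteq V$, and put
$\bU'=\bigoplus_i(U_i')^{n_i}$. The maps $e_1\otimes\xi\mapsto e_a\otimes\xi$ are
restrictions of elements of $\mathcal A$. They extend to an $H$-linear isomorphism
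$F'\colon\bU'[t]\to A\cdot V$, under which $x$ corresponds to $t-Z'$. Put
$G'(v)=(F')^{-1}(I\cdot v)$. Then $G'F'=Q(t-Z')$ by Lemma~\ref{lem-mod}.

Let us show that $G'_{ia}=\hat c$ for $c=\sigma(E_{1a})$, $E_{1a}\in S_i$. Write the
$i$th component of $I\cdot v$ as $\sum_be_b\otimes w_b(x)$, with $w_b\in U_i'[x]$. Then
$c_\lambda v=e_1\otimes w_a(x+\lambda)$. Substituting $\lambda=t-x-Z'$, we get
$\hat c(v)=w_a(t-Z')=G'_{ia}(v)$.

It remains to transport these data from $U'$ to $U$. Let $h'\in\mathcal A$ be the
operator by which a suitable element of $A$ acts on $V$, chosen so that $h'$ and $h$
agree on every $L_i$. Its generalized eigenspace for $c_i$ lies in $A\cdot V$, and so
equals $U_i'$. The spectral projection $\eps_i'\in\cA$ induces the same maps as
$\eps_i$ on all factors of $V$. Hence $\dim U_i'=\dim U_i$, and
$\eps_i\eps_i'|_{U_i}\in\eps_i+N$ is invertible in $\eps_i\Gamma\eps_i$. Thus
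$\omega_i=\eps_i'|_{U_i}\colon U_i\to U_i'$ is bijective, and its inverse is the
restriction of an element of $\eps_i\cA$. Put $\omega=\bigoplus_i\omega_i$. Since
$\omega$ induces the identity on the factors, $F=F'\omega$ and $G=\omega^{-1}G'$ form a
frame, and
\[
GF=Q(z-\gamma),\qquad\gamma=\omega^{-1}Z'\omega-Z .
\]
On $U_i'$ we have $Z'+\ell_i=\eps_i'T$. Therefore, on $U_i$,
\[
\gamma=\omega_i^{-1}\eps_i'T\eps_i'\eps_i-\eps_iT
=\omega_i^{-1}\eps_i'\,[T,\eps_i'\eps_i].
\]
The second expression shows that $\gamma\in\bigoplus_i\eps_i\Gamma\eps_i$, and the
first shows that its diagonal entries vanish. So $\gamma\in N^\circ$.

(c)$\Rightarrow$(b). By (c) and \eqref{eq-approx}, $GF=Q(\zeta)(1+\xi)$, where
$\xi\in(\End\bU)[t]$ and $Q(\zeta)\xi\in\bN$. Multiply the last inclusion by the
adjugate matrices of the $Q_i$, evaluated at $\zeta$. We see that every entry of $\xi$
is sent into $\fn$ by left multiplication by a nonzero polynomial in $\zeta$. But
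\[
(\End U)[t]=\bigoplus_n\zeta^n\End U,\qquad\fn=\bigoplus_n\zeta^nN,
\]
so $(\End U)[t]/\fn$ is a free left $\Bbbk[\zeta]$-module. Hence $\xi\in\bN$, and the
frame $(F(1+\xi)^{-1},G)$ satisfies (b). The converse implication is trivial.
\end{proof}

\begin{remark}
The row $F$ and the column $G$ range independently over affine spaces, and (c) depends
only on their images in the finite-dimensional spaces $\Hom_H(\bU[t],V)/(\Delta)$ and
$\Hom_H(V,\bU[t])/(\Delta)$. So (c) is a finite system of polynomial equations in
finitely many unknowns. If $S$ is unital, then $\Delta$ is a nonzero constant and the
system is empty. This is the case treated in \cite{Ko2}.
\end{remark}

\subsection{Lists of factors which force splitting}

\begin{theorem}\label{thm-sharp}
Let $S$ be as in \eqref{eq-S}, and let $\mathcal L=(L_{i(k)}(\alpha_k))_{k\in K}$ be a
finite list in which every $i=1,\dots,r$ occurs. The following conditions are
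equivalent:
\begin{itemize}
\item[\emph{(i)}] for all $k\ne l$, the $k$th and $l$th members of $\mathcal L$ either
have coprime defect polynomials, or coincide and have a defect polynomial of degree
one;
\item[\emph{(ii)}] every $C\subseteq\Cend V$ such that $C/\Rad(C)=S$ and $V$ has the
list of factors $\mathcal L$ splits.
\end{itemize}
If \emph{(i)} fails, then there is a non-split algebra as in \emph{(ii)} whose radical
has zero square.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor-O}, condition (i) says that
$\mathcal O_{i(k)i(l)}(\alpha_k-\alpha_l)=0$ for all $k\ne l$.

Assume (i), and replace $C$ by $C^\flat$. We solve equation (b) of
Theorem~\ref{thm-crit} by successive approximation. Choose a basis of $U$ adapted both
to the flag and to the decomposition $\bigoplus_iU_i$. The strictly triangular matrices
have a descending chain of subspaces, each an ideal of the algebra of triangular
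matrices, in which every factor is spanned by a single matrix unit $E_{kl}$, $k<l$.
Intersect this chain with $N$ and delete repetitions. We get ideals
$N=N_0\supset N_1\supset\dots\supset0$ of $\Gamma$, stable under $[Z,\cdot\,]$, such
that $N_s=\Bbbk\nu\oplus N_{s+1}$ and
\[
\nu=\eps_i\nu\eps_j,\qquad N\nu+\nu N\subseteq N_{s+1},\qquad
[Z,\nu]\equiv\beta\nu\pmod{N_{s+1}}.
\]
Here $i=i(k)$, $j=i(l)$, and $\beta=\alpha_k-\alpha_l$ for a pair $k<l$ depending on
$s$. The spaces $\fn_s=\sum_nz^nN_s$ are ideals of $\Omega$, and
$\nu z\equiv(z+\beta)\nu$ modulo $\fn_{s+1}$.

Suppose that the entries of $GF-Q(z-\gamma)$ lie in $\fn_s$; for $s=0$ this is
\eqref{eq-approx}. Modulo $\fn_{s+1}$, the difference is then a single block
$\Phi(z)\nu$, with $\Phi\in M_{n_i\times n_j}(\Bbbk[x])$. By assumption, $\Phi$ has the
form \eqref{eq-O}. Replace $F$, $G$, $\gamma$ by
\[
F(1-\Phi_1(z)\nu),\qquad(1-\Phi_2(z)\nu)G,\qquad\gamma-c\nu,
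\]
where $c=0$ unless $i=j$ and $\beta=0$. Modulo $\fn_{s+1}$, the Gram matrix decreases
by $(Q_i(z)\Phi_1(z)+\Phi_2(z)Q_j(z+\beta))\nu$, and $Q(z-\gamma)$ increases by
$cQ_i'(z)\nu$. So the new difference has its entries in $\fn_{s+1}$. After finitely
many steps we reach (b), and (ii) follows.

Now let (i) fail for a pair $k\ne l$. With $i,j,\beta$ as above, choose $\Phi$ having a
nonzero class in $\mathcal O_{ij}(\beta)$. Let $C=S\oplus M_{ij}(\beta)$ be the
extension defined by \eqref{eq-cocycle}. Its radical is $M_{ij}(\beta)$, and it does
not split by Corollary~\ref{cor-O}. Let $V$ be the direct sum of the members of
$\mathcal L$ and of a finite faithful $S''$-module. Let $(a,m)\in C$ act on $V$ by the
diagonal action of $a$ plus the following map from the $l$th summand to the $k$th:
\[
v\mapsto\big(a_i(x,x+\lambda)\Phi(x+\lambda)
 +m(x,x+\lambda+\beta)Q_j(x+\lambda+\beta)\big)\,v(x+\lambda+\beta).
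\]
Denote this conformal linear map by $\kappa(a,m)_\lambda$. It is $H$-linear in
$(a,m)$, and formulas \eqref{eq-Mij} and \eqref{eq-cocycle} give
\[
a_\lambda\,\kappa(b,m')_\mu=\kappa(a\oo\lambda b,\,a\oo\lambda m')_{\lambda+\mu},\qquad
\kappa(a,m)_\lambda\,b_\mu=\kappa(0,\,m\oo\lambda b+\phi_\lambda(a,b))_{\lambda+\mu}.
\]
So we have a representation of $C$ with the list of factors $\mathcal L$. It is
faithful, since the diagonal action of $S$ is faithful and $\det Q_j\ne0$.
\end{proof}

\begin{corollary}
An algebra $C\subseteq\Cend V$ splits if the defect polynomials of the factors of $V$
are pairwise coprime. In particular, it splits if $\Delta$ has no multiple roots.
\end{corollary}

\begin{remark}
Condition (i) holds for all lists $\mathcal L$ exactly when $\sum_id_i\le1$, which is
the class of algebras found in \cite{KK}. For any other $S$ in which no two roots are
forced to meet, that is, for any prescribed types $i(k)$ and all $(\alpha_k)$ outside
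finitely many hyperplanes, it holds as well. For $S=\Cend_{1,x^2}$ it says that the
factors are pairwise non-isomorphic. In the counterexample of \cite{Ko2}, the factor
$L_1(0)$ occurs twice.
\end{remark}

\subsection{An example: arbitrary equations occur}\label{sec-univ}

We show that when condition (i) fails, the equations of Theorem~\ref{thm-crit} can be
as complicated as any polynomial system. By adding unknowns, a finite polynomial
system can be made quadratic. By doubling the unknowns, it can then be written as
\begin{equation}\label{eq-system}
b\big((1,w'),(1,w)\big)=0,\qquad w,w'\in Y,
\end{equation}
where $Y$ and $E$ are finite-dimensional spaces and
$b\colon(\Bbbk\oplus Y)\times(\Bbbk\oplus Y)\to E$ is bilinear. We construct from $b$ an
algebra with $S=\Cend_{1,x^2}$ for which the criterion reduces to \eqref{eq-system}.

Put $U=\Bbbk u\oplus E$ and $V=(U\oplus Y)[t]$, and let $\iota\colon U[t]\to V$ and
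$\mathrm{pr}\colon V\to U[t]$ be the inclusion and the projection. Identify $E$ with the
space $N$ of operators on $U$ which send $u$ into $E$ and kill $E$. Put
$\Gamma=\Bbbk+N$ and $\Omega=\Gamma[t]$. We need the following $H$-linear maps. For
$w\in Y[t]$, the map $f_w\colon U[t]\to V$ sends $u$ to $w$ and kills $E$. For
$\eta\in(\Bbbk\oplus Y)[t]$, the map $g_\eta\colon V\to E[t]$ kills $E$ and equals
$b(\eta,\cdot)$ on $\Bbbk u\oplus Y=\Bbbk\oplus Y$. Put
\[
g=t^2\,\mathrm{pr}+g_{(1,0)},\qquad P=\iota\Omega+\{f_w\mid w\in Y[t]\},\qquad
P'=\Omega g+\{g_{(0,w')}\mid w'\in Y[t]\}.
\]
Then $P\Omega\subseteq P$, $\Omega P'\subseteq P'$, and $P'P\subseteq\Omega$. So the
elements $f\otimes g'$, with $f\in P$ and $g'\in P'$, span a conformal subalgebra $C$ of
$\Cend V$. It preserves the chain $E[t]\subseteq(E\oplus Y)[t]\subset V$. It kills the
middle factor, and it acts on the other two as $\Cend_{1,x^2}$ acts on sums of copies
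of $L_1(0)$. Thus $C/\Rad(C)=\Cend_{1,x^2}$.

The notation agrees with that of Section~\ref{sec-lift} for
$h=\frac12(\iota\otimes g)(2)$. Indeed, $h$ is the identity on $U$, and $\dim U=|K|$. The
restriction $(f\otimes g')(n)|_U$ extends to $f\,\partial_t^n(g'\iota)\in P$, and for
$g'=g$, $n=2$ this is $2f$; so we recover $P$. For $f\in P$, the operator $\eps f|_U$
acts on $E$ and on $U/E$ by the same scalar; so we recover $\Gamma$, and likewise
$Z\in N$. Finally, $\eps\,\widehat{f\otimes g'}=(\eps f|_U)g'$; so we recover $P'$.

The frames are therefore $F=\iota(1+\nu_1)+f_w$ and $G=(1+\nu_2)g+g_{(0,w')}$, with
$\nu_1,\nu_2\in N[t]$ and $w,w'\in Y[t]$. Equation (b) of Theorem~\ref{thm-crit} reads
\[
t^2(1+\nu_1+\nu_2)+b\big((1,w'(t)),(1,w(t))\big)=t^2-2t(Z+\gamma).
\]
The terms of positive degree in $t$ can always be matched by a choice of $\gamma$ and
$\nu_1$, and the constant term is \eqref{eq-system} for $w(0),w'(0)$. Hence $C$ splits
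if and only if the given polynomial system has a solution in $\Bbbk$.

\end{document}
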